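# Global identification of structural Gaussian mixture vector autoregressions with repeated eigenvalues and arbitrary linear constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A necessary and sufficient condition is derived for almost everywhere global identification of the structural Gaussian mixture vector autoregressive model. The relative variances of the shocks may coincide in any pattern. The impact matrix may satisfy any linear equality constraints, including non-recursive, overidentifying, cross-shock, and non-homogeneous ones. The condition is checked by computing null spaces at one parameter value. If it fails, the number of observationally equivalent structures is almost everywhere even or infinite. The condition also decides identification of any subset of the shocks when the other shocks are unconstrained, and a counterexample limits further extension. The conventional SVAR model with constraints on its impact matrix is a special case.

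## 1 Introduction

Changes in volatility identify a structural shock when no other shock's variance changes in the same proportions. When several variances move together, identification has to be completed with constraints on the impact matrix. The question is then which constraints suffice.

Virolainen (2020) studied this question in the structural Gaussian mixture vector autoregressive (SGMVAR) model. Propositions 1 and 2 of that paper identify shocks whose relative variances, or eigenvalues, differ from those of all other shocks. Proposition 3 allows the shock of interest to be tied with one other shock and separates the two by a zero constraint. These conditions are sufficient only.

Sharper results are available in special cases. Without constraints, tied shocks are identified exactly up to a rotation (Sentana and Fiorentini, 2001; Milunovich, 2026). Bacchiocchi, Bastianin, Kitagawa, and Mirto (2026) allow arbitrary ties in a two-regime model. They characterize exact identification when the $j$th of $k$ tied shocks carries at most $k-j$ zero constraints. Their analysis builds on Rubio-Ramírez, Waggoner, and Zha (2010), who gave a recursive rank condition that is sufficient for global identification and characterizes exactly identified models (see also Bacchiocchi and Kitagawa, 2026). For non-recursive, cross-shock, and non-homogeneous constraints, Bacchiocchi and Kitagawa (2024, 2025) characterize local identification. According to its abstract, a working paper by Kocięcki (2013) finds the rank condition also necessary and treats overidentified models with homogeneous constraints. Section 3.2 gives, however, a four-variable zero pattern that is globally identified almost everywhere and violates the rank condition under every ordering of the shocks.

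This paper characterizes almost everywhere global identification for any number of regimes, any ties, and any linear equality constraints on the impact matrix. We describe an elimination algorithm and show that the model is identified if and only if the algorithm eliminates every shock. Consequently, the model is identified either almost everywhere or almost nowhere. To our knowledge, the characterization is new also for the homoskedastic SVAR model.

The method comes from rigidity theory. Connelly (2005) used stress matrices to show that the edge lengths of a generic framework determine the framework. Gortler, Healy, and Thurston (2010) proved the converse, using the linearity of generic contact loci and a degree argument modulo two. We adapt both arguments. Their criterion does not transfer directly, because a non-minimal stress kernel does not rule out identification in our problem, as the Cholesky model shows. The additional step is to eliminate the shocks whose kernels are minimal and recompute the stresses. We show that the degree argument applies whenever this process stalls.

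Section 2 recalls the reduced form model. Section 3 presents the results for all the shocks, for a subset of them, and for their labels. Section 4 summarizes, and the Appendix contains the proofs.

## 2 Reduced form GMVAR model

In the GMVAR model of Kalliovirta, Meitz, and Saikkonen (2016), a $d$-dimensional series follows

$$y_t=\sum_{m=1}^M s_{m,t}(\mu_{m,t}+u_{m,t}),\qquad u_{m,t}\sim NID(0,\Omega_m). \tag{2.1}$$

Here $\mu_{m,t}$ is the conditional mean of the $m$th linear VAR component, and $\Omega_m$ is positive definite. Exactly one of the indicators $s_{m,t}$ equals one, and regime $m$ is selected with conditional probability $\alpha_{m,t}$. We take the reduced form parameters as identified. Only $\Omega_1,\dots,\Omega_M$ are used below, so the results do not depend on how the regimes switch.

## 3 Structural GMVAR model

### 3.1 The model setup

Following Lanne, Lütkepohl, and Maciejowska (2010) and Virolainen (2020), write

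$$\Omega_m=W\Lambda_mW',\quad m=1,\dots,M,\qquad B_t=W\Big(\sum_{m=1}^M\alpha_{m,t}\Lambda_m\Big)^{1/2}. \tag{3.1}$$

The matrix $W=(w_1,\dots,w_d)$ is nonsingular, $\Lambda_1=I_d$, and $\Lambda_m=\operatorname{diag}(\lambda_{m1},\dots,\lambda_{md})$ has a positive diagonal. The impact matrix is $B_t$.

Call $\lambda_j=(\lambda_{1j},\dots,\lambda_{Mj})$ the *profile* of shock $j$. Shocks with a common profile form a *group*. Denote the groups by $G_1,\dots,G_n$, and define

$$\Phi(W)=(P_1,\dots,P_n),\qquad P_i=\sum_{j\in G_i}w_jw_j'. \tag{3.2}$$

The following lemma restates a known fact (see Milunovich, 2026, Lemma 1).

**Lemma 1.** *The matrices $\Omega_1,\dots,\Omega_M$ determine, and are determined by, the distinct profiles together with the matrix $P_i$ attached to each.*

The covariance matrices do not say which label belongs to which profile. Until Section 3.4, we assume that this is known.

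**Assumption 1.** *The competing structural parameters have the same $\Lambda_2,\dots,\Lambda_M$ as the true ones.*

By Lemma 1, this holds whenever the profiles are required to be in lexicographic order, which extends the normalization of Bacchiocchi et al. (2026) to $M$ regimes. Under Assumption 1, $\tilde W$ is observationally equivalent to $W$ if and only if $\Phi(\tilde W)=\Phi(W)$. A column of $B_t$ is then identified together with the corresponding column of $W$.

**Assumption 2.** *The constraints are $W\in X$, where $X$ is an affine space of $(d\times d)$ matrices that contains a nonsingular matrix.*

Thus any system of linear equations in $\operatorname{vec}(W)$ with a nonsingular solution is allowed. A statement holds for *generic* $W$ if it holds outside a proper algebraic subset of $X$. Such a subset has measure zero, and we always include the singular matrices in it.

To specify what is to be identified, partition the shocks into *units* so that no constraint links two units. That is, $X=\prod_cX_c$, where $X_c$ constrains the submatrix $W_c$ of unit $c$. Each unit is assigned one of the following types.

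| Type | Constraint set $X_c$ | Transformations $\Gamma_c$ | $\delta_c$ |
|---|---|---|---|
| Anchored | an affine space with $0\notin X_c$ | $\{I\}$ | $0$ |
| Homogeneous | a linear space | $\{I,-I\}$ | $1$ |
| Block | $V^q$: $q$ shocks of one group, each confined to the same subspace $V$ | all orthogonal $(q\times q)$ matrices | $q^2$ |

The numbers $\delta_c$ are used in the next section. Unit $c$ is *identified* at $W$ if every $\tilde W\in X$ with $\Phi(\tilde W)=\Phi(W)$ satisfies $\tilde W_c\in W_c\Gamma_c$. A *solution* is an orbit of such matrices $\tilde W$ under $\Gamma=\prod_c\Gamma_c$.

Blocks serve to collect shocks that need not be told apart. The shocks of interest should be split into the smallest possible units. For generic $W$, their identification then has the usual meaning that each column is unique up to sign.[^1] Under ordinary zero constraints, each shock of interest is a homogeneous unit with $X_c=V_j$, a subspace of $\mathbb R^d$.

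[^1]: Let $\Delta$ be a diagonal sign matrix. If $W_c\Delta\in X_c$ for a generic $W_c$, then $X_c\Delta=X_c$. Hence $X_c$ is the product of an affine space for the columns with sign $+$ and a linear space for those with sign $-$. For a unit that cannot be split, this gives $\Delta\in\Gamma_c$.

### 3.2 Identification of all the shocks

Let $D_c=X_c-X_c$ be the linear space of admissible changes in $W_c$. For a set $\mathcal A$ of units, let $X_{\mathcal A}$, $D_{\mathcal A}$, and $\Gamma_{\mathcal A}$ be the products over $c\in\mathcal A$, and let $W_{\mathcal A}$ contain the corresponding columns. For matrices $Y,Z$ with these column indices, let $\Phi_{\mathcal A}(Y,Z)$ be the $n$-tuple of symmetric matrices whose $i$th member is

$$\tfrac12\sum_j(y_jz_j'+z_jy_j'),$$

where $j$ runs over the shocks of $G_i$ that belong to units in $\mathcal A$. Write $\Phi_{\mathcal A}(Y)=\Phi_{\mathcal A}(Y,Y)$ and $\Phi_c=\Phi_{\{c\}}$. We use the inner product $\langle S,P\rangle=\sum_i\operatorname{tr}(S_iP_i)$.

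The range of the derivative of $\Phi_{\mathcal A}$ at $W_{\mathcal A}$ is

$$T_{\mathcal A}(W)=\{\Phi_{\mathcal A}(W_{\mathcal A},Z):Z\in D_{\mathcal A}\}.$$

A *stress* for $\mathcal A$ is an $n$-tuple $S$ of symmetric matrices orthogonal to $T_{\mathcal A}(W)$. For $c\in\mathcal A$, the *stress kernel* is

$$K_c^{\mathcal A}(W)=\{Y\in D_c:\langle S,\Phi_c(Y,Z)\rangle=0\text{ for all }Z\in D_c\text{ and all stresses }S\text{ for }\mathcal A\}. \tag{3.3}$$

Write $K^{\mathcal A}(W)=\prod_{c\in\mathcal A}K_c^{\mathcal A}(W)$.

With one group and zero constraints, these objects are simple. A stress is a symmetric $S$ such that $SW_{\mathcal A}$ vanishes at the unconstrained positions of $W_{\mathcal A}$. The kernel of shock $j$ is the common null space of the principal submatrices of the stresses indexed by the unconstrained entries of $w_j$.

At a nonsingular $W$, the kernel of a homogeneous unit contains $W_c$, and the kernel of a block contains $W_cR$ for every $(q\times q)$ matrix $R$. Hence $\dim K_c^{\mathcal A}(W)\ge\delta_c$. We call $c$ *pinned in* $\mathcal A$ when equality holds.

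**Elimination algorithm.**

1. Let $\mathcal A$ be the set of all units.
2. Compute the stresses for $\mathcal A$, and delete from $\mathcal A$ every unit that is pinned in it.
3. Repeat Step 2 until no unit is deleted. Denote the remaining set by $\mathcal A^*(W)$.

There are at most $d$ rounds, and each consists of solving linear systems of size polynomial in $d$. The next lemma explains the role of the kernels.

**Lemma 2.** *Fix a nonempty $\mathcal A$. For generic $W$, the following hold with $K=K^{\mathcal A}(W)$.*

*(a) The dimension of $T_{\mathcal A}(W)$ is maximal, and the dimensions of the $K^{\mathcal A}_c(W)$ do not depend on $W$. The stress space and the kernels vary smoothly near $W$.*

*(b) If $\tilde W\in X_{\mathcal A}$ and $\Phi_{\mathcal A}(\tilde W)=\Phi_{\mathcal A}(W_{\mathcal A})$, then $T_{\mathcal A}(\tilde W)=T_{\mathcal A}(W)$ and $\tilde W\in W_{\mathcal A}+K$.*

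*(c) For all $Y,Z\in K$, there is $R\in K$ such that $\Phi_{\mathcal A}(Y,Z)=\Phi_{\mathcal A}(W_{\mathcal A},R)$.*

By (a), $\mathcal A^*(W)$ equals a fixed set $\mathcal A^*$ for generic $W$. Running the algorithm at a point drawn from a density on $X$ therefore returns $\mathcal A^*$ with probability one. Our main result follows, with $T(W)$ denoting $T_{\mathcal A}(W)$ for the set of all units.

**Proposition 1.** *Suppose Assumptions 1 and 2 hold. Then, for generic $W$,*

*(i) every unit outside $\mathcal A^*$ is identified, and*

*(ii) if $\mathcal A^*\neq\emptyset$, the number of solutions is even or infinite.*

*Moreover, the following conditions are equivalent.*

1. *All units are identified for generic $W$.*
2. *All units are identified on a subset of $X$ of positive measure.*
3. *$\mathcal A^*=\emptyset$.*
4. *There is one nonsingular $W\in X$ with $\dim T(W)=\dim X-\dim\Gamma$ and $\mathcal A^*(W)=\emptyset$.*

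The equality in Condition 4 is the usual rank condition for local identification. Condition 4 allows global identification to be verified exactly at a convenient point, without knowing whether that point is generic.

The earlier rank conditions for impact constraints correspond to one particular stress. Suppose the constraints are $w_j\in V_j$, and let $E$ be the span of the columns of $W_{\mathcal A}$ in $G_i$. Take $S_i$ to be the orthogonal projector on $E^\perp$ and set the other members of $S$ to zero. This is a stress, and it shows that

$$K_j^{\mathcal A}(W)\subset V_j\cap E\qquad\text{for the shocks }j\in G_i\text{ in }\mathcal A. \tag{3.4}$$

A shock that is alone in its group is thus pinned. So is a shock in a group of two that has a zero where the other has a nonzero entry. These are the situations in Propositions 1–3 of Virolainen (2020). With one group, the rank condition of Rubio-Ramírez et al. (2010) amounts to

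$$V_j\cap\operatorname{span}(w_j,\dots,w_d)=\operatorname{span}(w_j),\qquad j=1,\dots,d, \tag{3.5}$$

which says that the projectors alone eliminate the shocks in order.

To see what the other stresses add, consider one group of four shocks and the patterns

$$\begin{bmatrix}*&*&0&0\\ *&0&*&0\\ *&0&0&*\\ 0&*&*&*\end{bmatrix}\qquad\text{and}\qquad\begin{bmatrix}*&0&0&*\\ *&*&0&0\\ 0&*&*&0\\ 0&0&*&*\end{bmatrix}, \tag{3.6}$$

where $*$ marks a free entry. No column has three zeros, so (3.5) fails at $j=1$ for both patterns under every ordering.

In the first pattern, set all free entries to one. The resulting matrix is nonsingular, and its stresses are the multiples of

$$S=\begin{bmatrix}2&-1&-1&-2\\-1&2&-1&-2\\-1&-1&2&-2\\-2&-2&-2&2\end{bmatrix}.$$

Hence $\dim T(W)=9=\dim X$. The principal submatrices indexed by $\{1,2,3\}$, $\{1,4\}$, $\{2,4\}$, and $\{3,4\}$ have one-dimensional null spaces. All four shocks are pinned, and Condition 4 shows that the model is globally identified for generic $W$.

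In the second pattern, let $a_j$ and $b_j$ be the entries of $w_j$ in rows $j$ and $j+1$, with indices modulo four. A stress satisfies $S_{jj}a_j^2=S_{j+1,j+1}b_j^2$ for every $j$. Generically this forces its diagonal to vanish, after which only $S_{13}$ and $S_{24}$ are free. Thus $\dim T(W)=8=\dim X$, but no shock is pinned. This pattern has more zeros than the first and is locally identified, yet it is globally identified almost nowhere. This agrees with the result on cycles in Drton, Foygel, and Sullivant (2011).

The proof of Proposition 1 uses only that $\Phi(W)$ is observed and that the columns within each group are linearly independent. It therefore also covers a separate impact matrix for each regime, with linear constraints across regimes: place the matrices side by side and let the regimes be the groups. It covers constraints placed on $W^{-1}$ instead of $W$ as well, since $\Omega_m^{-1}=W'^{-1}\Lambda_m^{-1}W^{-1}$. Adding sign constraints preserves conclusion (i), but may exclude some of the solutions counted in (ii).

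### 3.3 Identification of a subset of the shocks

Often only a few shocks are of interest, and only they are constrained. The remaining shocks then form one block, with $V=\mathbb R^d$, in each group where they occur. The next result decides identification in this case and in a wider one.

**Proposition 2.** *Suppose Assumptions 1 and 2 hold. Let $\mathcal I$ be a set of units and $\mathcal R$ its complement. Suppose that, for generic $W$, the algorithm started from $\mathcal R$ deletes all of $\mathcal R$. This holds, in particular, if $\mathcal R$ consists of blocks that lie in different groups.*

*Then, for generic $W$, all units in $\mathcal I$ are identified if and only if $\mathcal A^*=\emptyset$.*

The hypothesis says that the other units would be identified if the units of interest were known. Without it, deletion by the algorithm is still sufficient for identification, but it is no longer necessary. For example, if $d-1$ columns are confined to a fixed hyperplane, the last column is determined by its $\Omega_1^{-1}$-orthogonality to that hyperplane, whatever happens to the others.

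It is natural to conjecture that such block triangularity is the only further source of identification. The conjecture is false.

**Proposition 3.** *There is a model with $d=18$, one group, and constraints $w_j\in V_j$, with each shock its own unit, such that*

*(a) for generic $W$, the set of all units has no nonzero stress and no unit is pinned in it,*

*(b) $\dim\sum_{j\in C}V_j>|C|$ for every nonempty proper subset $C$ of the shocks, and*

*(c) one of the shocks is nevertheless identified for generic $W$.*

We do not characterize the identification of a single shock when the hypothesis of Proposition 2 fails.

### 3.4 Labelling of the shocks

Assumption 1 can matter even when sign constraints appear to distinguish the columns. Let $d=4$ and $\lambda_1=\lambda_2\ne\lambda_3=\lambda_4$. Constrain the first row of $W$ to $(+,-,-,0)$, and require $W_{44}>0$. Generically, $(w_1,w_2)$ can be rotated to satisfy the constraints on the last two columns, while $(w_3,w_4)$ can be rotated to satisfy those on the first two. The two groups can therefore be interchanged. In the presence of such additional ties, Proposition 3 of Virolainen (2020) should be read with the $\Lambda_m$ held fixed, as they are in its proof.

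The next result determines when equality constraints make Assumption 1 unnecessary. Let $\mathcal G=(G_1,\dots,G_n)$. A *relabelling* is an ordered partition $\tilde{\mathcal G}\ne\mathcal G$ of the shocks with $|\tilde G_i|=|G_i|$ for all $i$. Define $\Phi^{\tilde{\mathcal G}}$ by (3.2) with these groups. Let $\mathcal V(\tilde{\mathcal G})$ be the complex Zariski closure of $\Phi^{\tilde{\mathcal G}}(X)$, and define $\mathcal V(\mathcal G)$ likewise.

**Proposition 4.** *Suppose Assumption 2 holds, no block has more than one shock, and $\mathcal A^*=\emptyset$. Do not impose Assumption 1.*

*If $\mathcal V(\tilde{\mathcal G})\ne\mathcal V(\mathcal G)$ for every relabelling, then $\Lambda_2,\dots,\Lambda_M$ and all units are identified for generic $W$. Otherwise, an observationally equivalent relabelled structure exists for all $W$ in a nonempty open subset of $X$.*

In other words, the labels are identified unless some relabelling implies exactly the same polynomial restrictions on $(P_1,\dots,P_n)$. For instance, with distinct profiles and constraints $w_j\in V_j$, the condition says that the subspaces $V_j$ are pairwise different.

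## 4 Summary

We characterized generic global identification of the SGMVAR model under arbitrary ties among the eigenvalues and arbitrary linear equality constraints on $W$. The model is identified if and only if repeated computation of stress kernels eliminates every unit. Otherwise, the number of solutions is generically even or infinite. The same algorithm decides identification of a subset of the shocks whenever the other units would be identified given that subset. We also determined when equality constraints fix the labels of the shocks.

The results concern generic parameter values and a given pattern of ties. They do not cover inference on that pattern or constraints imposed on $W$ and $W^{-1}$ simultaneously. Identification of one shock under arbitrary constraints on the others remains open, and Proposition 3 shows that it can arise without either stresses or block triangularity.

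## Appendix A Proofs

We use three standard facts.

**(F1)** Let $f$ be a polynomial map on a complex affine space, and let $r$ be the maximal rank of its derivative. The Zariski closure of its image is irreducible of dimension $r$, and its singular points form a proper subvariety. The points where the derivative has rank below $r$ are mapped into a proper subvariety of this closure (Hartshorne, 1977, Theorem I.5.3 and Proposition III.10.6).

**(F2)** Suppose a closed subset of $\mathbb R^\ell$ is covered by finitely many smooth images of manifolds of dimension at most $\ell-2$. Then its complement is connected, since a path in general position misses these images.

**(F3)** Consider a proper smooth map between manifolds without boundary of equal dimension, with a connected target. The parity of the number of preimages is the same at all regular values, including values outside the image. This is the degree modulo two (see Gortler et al., 2010, Section 2).

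### A.1 Proof of Lemma 1

Each $\Omega_m$ is the sum of the $P_i$ weighted by the $m$th entries of their profiles. Conversely, the matrices $\Omega_m\Omega_1^{-1}=W\Lambda_mW^{-1}$ have the joint eigenspaces $\operatorname{span}\{w_j:j\in G_i\}$, and the profiles are their joint eigenvalues. If $\Pi_i$ projects on the $i$th eigenspace along the others, then $P_i=\Pi_i\Omega_1$. ∎

### A.2 Proof of Lemma 2

We drop the index $\mathcal A$ and let $r$ be the maximal dimension of $T(W)$.

*(a)* The stress space is the null space of a matrix with polynomial entries in $W$ and maximal rank $r$. Fix an $r\times r$ minor that does not vanish identically. Off its zero set, Cramer's rule gives a basis of the stress space that is rational in $W$. Each $K_c(W)$ is then the null space of a matrix with rational entries, whose rank is constant off a further proper algebraic set. Null spaces of smooth matrices of constant rank vary smoothly.

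*(b)* Complexify $X$, and let $\mathcal V$ be the Zariski closure of the image of $\Phi$. The real points of an affine space are Zariski dense in its complexification. By (F1), for generic real $W$, the point $\Phi(W)$ is therefore nonsingular in $\mathcal V$, and the derivative has rank $r$ at every preimage $\tilde W$.

The tangent space of $\mathcal V$ at $\Phi(W)$ has dimension $r$ and contains the range of the derivative at each preimage. All these ranges thus coincide, so $T(\tilde W)=T(W)$. For every stress $S$ and every $Z\in D$, it follows that

$$\langle S,\Phi(\tilde W-W,Z)\rangle=\langle S,\Phi(\tilde W,Z)\rangle-\langle S,\Phi(W,Z)\rangle=0.$$

Hence $\tilde W-W\in K$.

*(c)* Let $Y,Z\in K$. The tuple $\Phi(Y,Z)$ is orthogonal to every stress, so it equals $\Phi(W,R)$ for some $R\in D$. We show that $R\in K$.

Fix a stress $S$ and a direction $H\in D$, and put $W_t=W+tH$. By (a), there are smooth families of stresses $S_t$ at $W_t$ and of matrices $Y_t\in K(W_t)$, with $S_0=S$ and $Y_0=Y$. They satisfy

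$$\langle S_t,\Phi(W_t,R)\rangle=0\qquad\text{and}\qquad\langle S_t,\Phi(Y_t,Z)\rangle=0.$$

Differentiating at $t=0$ gives

$$\langle\dot S,\Phi(W,R)\rangle+\langle S,\Phi(H,R)\rangle=0\qquad\text{and}\qquad\langle\dot S,\Phi(Y,Z)\rangle+\langle S,\Phi(\dot Y,Z)\rangle=0.$$

The last term vanishes because $Z\in K$ and $\dot Y\in D$. The two terms containing $\dot S$ are equal. Therefore $\langle S,\Phi(H,R)\rangle=0$. Since $S$ and $H$ were arbitrary, $R\in K$. ∎

### A.3 Proof of Proposition 1

Take a nonsingular $W$ for which Lemma 2 holds for each of the finitely many sets $\mathcal A$.

**Proof of (i).** Let $\tilde W\in X$ satisfy $\Phi_{\mathcal A}(\tilde W_{\mathcal A})=\Phi_{\mathcal A}(W_{\mathcal A})$, and let $c$ be pinned in $\mathcal A$. By Lemma 2(b), $\tilde W_c=W_cR$. Here $R=I$ for an anchored unit, $R=tI$ for a homogeneous unit, and $R$ is some $(q\times q)$ matrix for a block.

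Choose a group $G_i$ that meets $c$. Let $W^{(i)}$ and $\tilde W^{(i)}$ consist of the columns of $W_{\mathcal A}$ and $\tilde W_{\mathcal A}$ in that group. We have $\tilde W^{(i)}\tilde W^{(i)\prime}=W^{(i)}W^{(i)\prime}$, and $W^{(i)}$ has full column rank. Hence $\tilde W^{(i)}=W^{(i)}Q$ for an orthogonal $Q$.

By linear independence, the columns of $Q$ that belong to $c$ are the corresponding part of $R$, padded with zeros. These columns are orthonormal. Thus $t=\pm1$ for a homogeneous unit, and $R$ is orthogonal for a block. In every case, $\tilde W_c\in W_c\Gamma_c$.

It follows that $\Phi_c(\tilde W_c)=\Phi_c(W_c)$. Subtracting these equalities for the pinned units gives the initial equality for the smaller set of units. Induction over the rounds proves (i).

**Proof of (ii).** By (i), the solutions correspond one-to-one to the $\Gamma_{\mathcal A^*}$-orbits in

$$F=\{\tilde W\in X_{\mathcal A^*}:\Phi_{\mathcal A^*}(\tilde W)=\Phi_{\mathcal A^*}(W_{\mathcal A^*})\}.$$

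For the rest of this part, we work with $\mathcal A^*$ and drop the index. No unit is pinned, so $\dim K_c>\delta_c$ for all $c$.

*Step 1: the dimension of $F$.* At every point of $F$, the columns within each group are linearly independent, because each member of $\Phi(W)$ has rank equal to the number of its columns. Hence $\Gamma$ acts freely on $F$.

By Lemma 2(b), the derivative of $\Phi$ has maximal rank $r$ at, and therefore near, every point of $F$. The constant rank theorem shows that $F$ is a manifold of dimension $\dim D-r\ge\dim\Gamma$. If the inequality is strict, there are infinitely many orbits and we are done. Assume from now on that equality holds. At each point of $F$, the null space of the derivative is then the tangent space of the orbit.

*Step 2: a map between spaces of equal dimension.* Put

$$\mathcal Y=W+K,\qquad L=\{\Phi(W,R):R\in K\},\qquad\mathcal L=\Phi(W)+L.$$

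By Lemma 2(b), $F\subset\mathcal Y$. For $Y\in K$, Lemma 2(c) gives $\Phi(Y)\in L$. Since $\Phi(W+Y)=\Phi(W)+2\Phi(W,Y)+\Phi(Y)$, the map $\Phi$ sends $\mathcal Y$ into $\mathcal L$.

The factor of $\mathcal Y$ belonging to a homogeneous unit is the linear space $K_c$. For a block it is $K_c=U_c^q$ for some subspace $U_c\subset V$, because (3.3) imposes the same conditions separately on each column. Thus $\mathcal Y$ is invariant under $\Gamma$, and the tangent spaces of the orbits lie in $K$.

By Step 1, the restriction of $\Phi$ to $\mathcal Y$ has rank $\dim K-\dim\Gamma$ at every point of $F$. At $W$, the range of its derivative is $L$. Therefore

$$\ell:=\dim\mathcal L=\sum_c\ell_c,\qquad\text{where }\ell_c=\dim K_c-\dim\Gamma_c,$$

and $\Phi(W)$ is a regular value of $\Phi:\mathcal Y\to\mathcal L$. This map is proper, because the traces of the members of $\Phi(Y)$ add up to $\|Y\|^2$.

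*Step 3: the degenerate values.* Let $\mathcal Y^\circ$ be the open subset of $\mathcal Y$ on which every homogeneous unit is nonzero and every block has full column rank. Put $\mathcal B=\Phi(\mathcal Y\setminus\mathcal Y^\circ)$. This set is closed because $\Phi$ is proper. It does not contain $\Phi(W)$, because $F\subset\mathcal Y^\circ$.

The map $\Phi$ is a sum of contributions from the units, and we count the parameters of each.

- An anchored unit contributes $\ell_c$ parameters.
- A homogeneous unit contributes $\ell_c\ge2$ parameters, and none when it is zero.
- A block contributes a positive semidefinite matrix of rank $\rho\le q$ with range in $U_c$. Put $\kappa=\dim U_c$, so that $\kappa\ge q+1$. The matrices of rank $\rho$ form a manifold of dimension $\rho\kappa-\rho(\rho-1)/2$. This equals $\ell_c$ for $\rho=q$, and it is at most $\ell_c-(\kappa-q+1)\le\ell_c-2$ for $\rho<q$.

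Outside $\mathcal Y^\circ$, at least one unit thus loses at least two parameters. Hence $\mathcal B$ is covered by finitely many smooth images of manifolds of dimension at most $\ell-2$. By (F2), $\mathcal L\setminus\mathcal B$ is connected.

*Step 4: parity.* The compact group $\Gamma$ acts freely on $\mathcal Y^\circ$, so $\mathcal Y^\circ/\Gamma$ is an $\ell$-dimensional manifold without boundary. The preimage in $\mathcal Y$ of a compact subset of $\mathcal L\setminus\mathcal B$ is compact and lies in $\mathcal Y^\circ$. Therefore $\Phi$ induces a proper smooth map

$$\{Y\in\mathcal Y:\Phi(Y)\notin\mathcal B\}/\Gamma\longrightarrow\mathcal L\setminus\mathcal B$$

between manifolds of dimension $\ell$, and $\Phi(W)$ is a regular value of it.

Choose a nonzero $Y\in K$. The point $\Phi(W)-t\Phi(Y)$ belongs to $\mathcal L$ and has negative total trace for large $t$. It then lies outside $\Phi(\mathcal Y)$, and in particular outside $\mathcal B$. By (F3), the number of preimages of $\Phi(W)$ is even. These preimages are the orbits in $F$, which proves (ii).

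**The equivalences.** Condition 3 implies Condition 1 by (i), and Condition 1 implies Condition 2. Condition 2 implies Condition 3 by (ii), since there is always at least one solution.

Suppose Conditions 1–3 hold, and take a generic $W$. As in Step 1, the fibre of $\Phi$ through $W$ is a manifold of dimension $\dim X-\dim T(W)$. It is also a single orbit, so its dimension is $\dim\Gamma$. This gives Condition 4.

Finally, let $W$ satisfy Condition 4. The null space of the derivative of $\Phi$ at $W$ is then the tangent space of the orbit. Padding with zero columns shows that the same holds for every $\Phi_{\mathcal A}$. Thus $\dim T_{\mathcal A}(W)=\dim X_{\mathcal A}-\dim\Gamma_{\mathcal A}$, which is the largest value possible at a nonsingular matrix.

Consequently, the stress spaces have constant dimension and vary continuously near $W$. The dimensions of the kernels cannot increase near $W$, and they cannot fall below $\delta_c$. Every deletion made at $W$ is therefore valid throughout a neighbourhood of $W$. The proof of (i), applied to this sequence of deletions, identifies all units at the generic points of the neighbourhood. This gives Condition 2. ∎

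### A.4 Proof of Proposition 2

If $\mathcal A^*=\emptyset$, all units are identified by Proposition 1. Conversely, suppose that the units in $\mathcal I$ are identified at a generic $W$, and let $\tilde W\in X$ satisfy $\Phi(\tilde W)=\Phi(W)$. Subtracting the contributions of $\mathcal I$ gives $\Phi_{\mathcal R}(\tilde W_{\mathcal R})=\Phi_{\mathcal R}(W_{\mathcal R})$. The proof of Proposition 1(i), started from $\mathcal R$, shows that $\tilde W_c\in W_c\Gamma_c$ for every $c\in\mathcal R$. There is thus exactly one solution, and Proposition 1(ii) gives $\mathcal A^*=\emptyset$.

It remains to verify the special case. Suppose the block $c$ is the only unit of $\mathcal R$ that meets $G_i$. Let $S_i$ be the orthogonal projector on the orthogonal complement of the column space of $W_c$, and set the other members of $S$ to zero. This is a stress for $\mathcal R$. Taking $Z=Y$ in (3.3) gives $S_iY=0$ for every $Y\in K_c^{\mathcal R}(W)$. The kernel therefore has dimension $q^2$, and $c$ is pinned in $\mathcal R$. ∎

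### A.5 Proof of Proposition 3

Write $\mathbb R^{18}=\mathbb R^3\oplus U$ with $U=U_1\oplus U_2\oplus U_3$, where each $U_i$ is spanned by five coordinate vectors. For a nonempty $J\subset\{1,2,3\}$, let $k_J\in\mathbb R^3$ be its indicator vector. The constraints are as follows.

- Seven columns $w_J$ lie in $V_J=\operatorname{span}(k_J)\oplus\bigoplus_{i\in J}U_i$.
- Ten columns lie in $U$. Denote their span by $H$.
- The column of interest, $w_0$, lies in a fixed two-dimensional subspace $V_0\subset U$.

Put $\varepsilon_J=(-1)^{|J|}$. For each $i$ and each polynomial $f$ of degree at most two, taking differences on the cube gives

$$\sum_{J\ni i}\varepsilon_J=0,\qquad\sum_{J\ni i}\varepsilon_Jk_J=0,\qquad\sum_{J\ne\emptyset}\varepsilon_Jf(k_J)=-f(0). \tag{A.1}$$

**Generic properties.** Write $w_J=\tau_J(k_J,y_J)$ with $\tau_J\neq0$, and put $g_i=\sum_{J\ni i}\varepsilon_Jy_J$. Generically,

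$$U=H\oplus U_i\quad(i=1,2,3),\qquad U=H\oplus\operatorname{span}(g_1,g_2,g_3)\oplus V_0. \tag{A.2}$$

For the last decomposition, note that $y_{\{i\}}$ ranges over $U_i$ and enters only $g_i$. The classes of the $g_i$ modulo $H$ can therefore be chosen freely, whatever the vectors $y_J$ with $|J|\ge2$ are.

Let $\eta$ span the orthogonal complement in $U$ of $H+\operatorname{span}(g_1,g_2,g_3,w_0)$. By (A.2), $\eta$ is not orthogonal to $V_0$ or to any $U_i$. The seven numbers $\zeta_J=\eta'y_J$ satisfy the three independent equations $\sum_{J\ni i}\varepsilon_J\zeta_J=0$. By (A.1), the four-dimensional solution space of these equations consists of the affine functions of $k_J$. Thus

$$\zeta_J=\beta'k_J+b$$

for some $\beta\in\mathbb R^3$ and $b\in\mathbb R$. With $H$, $w_0$, and the classes of the $g_i$ fixed, the four values $\zeta_J$ with $|J|\ge2$ are arbitrary, so every solution occurs. Since $\eta$ can be chosen rational in $W$, we have $b\ne0$ generically.

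Suppose now that $a=(a_0,a_U)$ is orthogonal to the eleven columns in $U$ and that $a'w_J=\theta\tau_J$ for all $J$. Then $a_0'k_J+a_U'y_J=\theta$. By (A.1), $a_U'g_i=0$ for each $i$, so $a_U=t\eta$. Hence $(a_0+t\beta)'k_J+tb=\theta$ for all $J$, which gives

$$a=\frac{\theta}{b}(-\beta,\eta). \tag{A.3}$$

The case $\theta=0$ shows that $W$ is generically nonsingular.

**Proof of (a).** Let a stress have the diagonal blocks $S_0$ and $S_U$ and the lower off-diagonal block $N$. The stress conditions are $S_UH=0$, $S_Uw_0\perp V_0$, and

$$Nk_J+S_Uy_J\perp U_i\quad(i\in J),\qquad k_J'S_0k_J+y_J'Nk_J=0. \tag{A.4}$$

The alternating sum of the first condition over $J\ni i$ gives $S_Ug_i\perp U_i$. By symmetry of $S_U$, also $S_Ug_i\perp H$, so $S_Ug_i=0$ by (A.2). Next, $S_Uw_0$ is orthogonal to $H$, the $g_i$, and $V_0$, so it vanishes too. Therefore $S_U=\sigma\eta\eta'$ for some $\sigma$.

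Since $y_J\in\bigoplus_{i\in J}U_i$, (A.4) gives $y_J'Nk_J=-\sigma\zeta_J^2$, and hence

$$k_J'S_0k_J=\sigma(\beta'k_J+b)^2.$$

Applying the last identity in (A.1) to both sides yields $0=-\sigma b^2$. Thus $S_U=0$. The vectors $k_J$ with $J\ni i$ span $\mathbb R^3$, so (A.4) gives $N=0$. Finally, $k_J'S_0k_J=0$ for all $J$ gives $S_0=0$. Every kernel is therefore the whole constraint subspace, which has dimension at least two.

**Proof of (b).** Suppose $C$ contains $m$ of the columns $w_J$, and let $\rho$ be the rank of their vectors $k_J$.

Assume first that $C$ contains one of the ten columns that range over $U$. The sum of the subspaces then has dimension $15+\rho$, while $|C|\le11+m$. A plane through the origin contains at most three of the $k_J$, so $m-\rho\le3$ when $m\le6$. When $m=7$, the dimension is $18>|C|$.

Otherwise, $|C|\le m+1\le8$. The dimension is at least $2$, $6$, or $10$ according as $m=0$, $m=1$, or $m\ge2$. The inequality follows in all cases.

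**Proof of (c).** Define a linear map $\pi$ from symmetric matrices to $\mathbb R^{18}$. Set $\pi(P)_i=P_{ii}$ for $i\le3$, and $\pi(P)_l=P_{il}$ when $l$ is a coordinate of $U_i$. If $w\in V_J$ has the component $\tau k_J$ in $\mathbb R^3$, then $\pi(ww')=\tau w$. If $w\in U$, then $\pi(ww')=0$.

Let $\tilde W\in X$ satisfy $\tilde W\tilde W'=\Omega_1$. Then $\pi(\Omega_1)=\tilde W\tilde\tau$, where $\tilde\tau$ collects these coefficients and is zero at the eleven columns in $U$. The vector $a=\Omega_1^{-1}\pi(\Omega_1)$, which depends only on $\Omega_1$, thus satisfies $\tilde W'a=\tilde\tau$. In particular, $\tilde w_0\in V_0\cap a^\perp$.

Taking $\tilde W=W$ shows that $a$ is given by (A.3) with $\theta=1$. Since $\eta$ is not orthogonal to $V_0$, we obtain $V_0\cap a^\perp=\operatorname{span}(w_0)$. Finally, $\tilde w_0'\Omega_1^{-1}\tilde w_0=1=w_0'\Omega_1^{-1}w_0$ gives $\tilde w_0=\pm w_0$. ∎

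### A.6 Proof of Proposition 4

By Lemma 1, an equivalent structure either has the same $\Lambda_m$ or satisfies $\Phi^{\tilde{\mathcal G}}(\tilde W)=\Phi(W)$ for some relabelling. Conversely, every such equality gives an equivalent structure. Proposition 1 settles the case of equal $\Lambda_m$.

The group $\Gamma$ is finite, so Condition 4 of Proposition 1 and (F1) give

$$\dim\mathcal V(\mathcal G)=\dim X\ge\dim\mathcal V(\tilde{\mathcal G}).$$

Both varieties are irreducible. If they differ, the first is therefore not contained in the second. The matrices $W$ with $\Phi(W)\in\mathcal V(\tilde{\mathcal G})$ then form a proper algebraic subset of $X$. There are finitely many relabellings, so the first assertion follows.

Suppose next that $\mathcal V(\tilde{\mathcal G})=\mathcal V(\mathcal G)$. The proofs of Lemma 2(a), Lemma 2(b), and Proposition 1(i) remain valid over $\mathbb C$, with transposes taken without conjugation. The generic dimensions are unchanged, because they are determined by the same minors. Hence the complexification of $X$ has a nonempty Zariski open subset $\mathcal O$ of nonsingular matrices that are identified up to $\Gamma$ among complex matrices.

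By Chevalley's theorem, $\Phi(\mathcal O)$ contains a nonempty Zariski open subset of $\mathcal V(\mathcal G)$. For generic real $\tilde W$, there is thus a $Z\in\mathcal O$ with

$$\Phi(Z)=\Phi^{\tilde{\mathcal G}}(\tilde W)=:P.$$

Since $P$ is real, $\bar Z$ has the same image, and so $\bar Z\in Z\Gamma$. Each column of $Z$ is therefore real or purely imaginary. It follows that $P_i=\sum_{j\in G_i}\pm x_jx_j'$ with linearly independent real vectors $x_j$, where the minus signs correspond to the imaginary columns. Each $P_i$ is positive semidefinite, so no minus sign occurs and $Z$ is real.

The semialgebraic set $\{W\in X:\Phi(W)\in\Phi^{\tilde{\mathcal G}}(X)\}$ consequently has an image under $\Phi$ that contains $\Phi^{\tilde{\mathcal G}}(\tilde W)$ for every generic real $\tilde W$. This image has dimension $\dim\mathcal V(\tilde{\mathcal G})=\dim X$. The set itself must then have dimension $\dim X$, so it contains a nonempty open set of nonsingular matrices. ∎
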